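\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]

\begin{document}
\title{Exact threshold for closing the noisy-input and detection loopholes\\
of measurement-device-independent entanglement witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement-device-independent entanglement witnesses rely on trusted quantum inputs. The known
corrections for input-dependent noise shift the separable bound, and weakly entangled states then
go undetected. Here we show that this can be avoided by using several inputs for each copy of the
shared state. Suppose that each input is only promised to have infidelity at most $\epsilon$, with
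coherent errors and side channels of any dimension allowed, and that the inputs reach the
measurement device with average fidelity at least $F$, losses included. If $F>\epsilon$, one fixed
finite set of inputs detects every entangled state of every finite dimension, by linear or nonlinear
witnesses, and never reports a separable state as entangled. If $F\le\epsilon$, no set of inputs
does so. For sources of infidelity $\epsilon$ and transmission $\eta$, the threshold is
$\eta>\epsilon/(1-\epsilon)$, or $\epsilon<1/2$ without loss. The number of inputs per copy is
polylogarithmic in the inverse precision, and a logarithmic number is necessary. We also obtain an
exact loss threshold for uncharacterized four-state sources, and show that four qubit states of
infidelity $0.5\%$ detect all entangled states.
\end{abstract}
\maketitle

\section{Introduction}

Every entangled state is detected by some entanglement witness, and nonlinear terms enlarge the set
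of states that one witness detects~\cite{GT,GL}. The verdict of a witness is, however, only as
reliable as the calibration of the measurements~\cite{Morelli}. Building on the semiquantum games
of Buscemi~\cite{Buscemi}, Branciard \emph{et al.}~\cite{Branciard} removed this dependence by
feeding known quantum states into untrusted devices. Their measurement-device-independent
entanglement witnesses (MDI-EWs) detect all entangled states and tolerate losses, and have nonlinear
versions (MDI-NEWs)~\cite{SSS1}. The trust now rests on the quantum inputs.

Sen, Srivastava, and Sen~\cite{SSS2}, extending Refs.~\cite{Det,Noisy}, studied two loopholes of
MDI-NEWs separately. They corrected the separable bound for lost and additional events that are
equally numerous for all inputs and outcomes. They also proved that the witnesses remain valid when
the same noise map acts on all inputs, provided that its adjoint preserves separability. Such noise
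can still hide entanglement, and noise that depends on the input is not covered. Guo and
Li~\cite{GuoLi} showed that arbitrarily weak input-dependent noise invalidates a large class of
MDI-EWs, and restored validity under stochastic errors by lowering the separable bound. For
imprecise measurements, randomization reduces the analogous shift from order $\sqrt\epsilon$ to
order $\epsilon$~\cite{Qiu}. In these approaches, a fixed imprecision leaves some entangled states
undetected. Whether witnesses can resist small adversarial deviations without losing much of their
power has recently been asked, for measurements, in Ref.~\cite{Moreno}. Fully device-independent
schemes also reach all entangled states~\cite{Bowles,SP}, but they need further separated parties and
rest on self-testing.

In this article, we treat the two loopholes together and find exactly when they can be closed
without giving up any entangled state. The condition is
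\[
F>\epsilon ,
\]
where $\epsilon$ is the promised bound on the infidelity of an input and $F$ is the fidelity that
is delivered after noise and loss. Neither number has to improve as the shared state approaches
the separable set, or as its dimension grows. The experiment remains a one-round semiquantum game
on a single copy of the shared state, but each party uses its source several times in a round. We
prove that this repetition is unavoidable.

Several of our tools come from cryptography. Hiding a phase by splitting it among many pulses goes
back to Dunjko, Kashefi, and Leverrier~\cite{DKL}, and alternating the reduction of leakage with
that of errors to Damg\aa rd, Kilian, and Salvail~\cite{DKS}. The closest method is that of
Kapourniotis \emph{et al.}~\cite{KLMO}, who combined such splitting with concatenated codes to
obtain a nonzero threshold for interactive delegated computation under stochastic leaks. Here the
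leaks may be coherent, there is no interaction beyond one question and one answer, and the
threshold is exact. Other borrowed ideas are credited where they are used.

Section~\ref{sec:pre} fixes the model. In Sec.~\ref{sec:hidden}, we detect all entangled states when
the imperfections are below small constants. Section~\ref{sec:loss} treats lost inputs, and
Sec.~\ref{sec:noise} treats arbitrary noise and proves the main result, Theorem~\ref{thm:main}.
Optimality is shown in Sec.~\ref{sec:opt}, and we conclude in Sec.~\ref{sec:con}.

\section{Prerequisites}\label{sec:pre}

All Hilbert spaces have finite but otherwise arbitrary dimension. We call an operator separable if
it is a sum of tensor products of positive semidefinite operators. Fidelity means
$\|\sqrt\tau\sqrt{\tau'}\|_1^2$, logarithms have base two, and $\sigma_0=X$ and $\sigma_1=Y$ are
Pauli matrices. For a unit vector $\ket\phi$, we write $\phi=\ket\phi\bra\phi$.

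\subsection{Noisy and lossy quantum inputs}

In a round, Alice uses private randomness to choose a list of settings and a classical message. For
each setting $s$, her source is meant to emit a target state $\phi_s$, and actually emits a
\emph{pulse} in a state $\tau_s$, which includes every side channel. Her measurement device receives
the pulses, the message, and her part of the shared state. It returns an outcome $a$, possibly the
no-click outcome $\emptyset$. Bob proceeds in the same way.

A \emph{separable model} contains a classical variable $\lambda$ that is known to all sources and
devices and is independent of the private randomness. Given $\lambda$, the pulses are in a product
state and each depends only on its own setting, though different pulses may behave differently. The
outcomes $(a,b)$ come from an arbitrary measurement on the inputs whose effects are separable
between Alice and Bob. This covers all separable shared states, classical communication between the
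devices, and any lost or additional events that the devices produce from what they hold.

We say that the sources are \emph{$\epsilon$-imprecise} if, for each $\lambda$ and each pulse, there
is a channel $\Lambda$ such that
\begin{equation}
\big\|\sqrt{\tau_s}\sqrt{\Lambda(\phi_s)}\big\|_1^2\ge 1-\epsilon\qquad\text{for all }s.
\label{eq:promise}
\end{equation}
The channel need not be known. Taking $\Lambda$ to be an embedding gives the usual bound on the
infidelity, and $\epsilon=0$ gives the local uniform noise of Ref.~\cite{SSS2}.

A promise such as Eq.~\eqref{eq:promise} limits what a separable model can do. To say which states
are detected, we also specify a class of \emph{working sources}, on which the test must succeed.
These too emit independent pulses. The \emph{delivered fidelity} of a pulse is the uniform average
over $s$ of $\bra{\phi_s}\tau_s\ket{\phi_s}$, evaluated where the device registers it. A lost pulse
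contributes zero.

\subsection{Linear and nonlinear witnesses}

We call a set of inputs \emph{universal}, for a given promise and class of working sources, if the
following holds. For every $d$ and every $\xi>0$, there are an experiment of the above form and a
Hermitian matrix $Q$ on $\C^d\otimes\C^d$, affine in the observed probabilities, such that:
\begin{itemize}
\item[(S)] $Q$ is separable in every separable model that obeys the promise.
\item[(C)] There are fixed local measurements for which $\|Q-\zeta\rho\|_1\le\xi$ for all working
sources and all shared states $\rho$ on $\C^d\otimes\C^d$. Here each round is recorded with
probability $\zeta$, independently of everything else, and otherwise contains a no-click.
\end{itemize}

Universality closes the loopholes for all witnesses at once. For a linear witness $W$, (S) gives
$\tr(WQ)\ge0$. The nonlinear witnesses of Refs.~\cite{GL,SSS1,SSS2} take the form
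\begin{equation}
\mathcal N(Q)=\tr\big[(\ket u\bra u)^{T_B}Q\big]
-\frac{\big|\tr[(\ket u\bra v)^{T_B}Q]\big|^2}{s_v\tr Q},
\label{eq:new}
\end{equation}
where $s_v$ is the largest squared Schmidt coefficient of $\ket v$. They are also nonnegative on
separable $Q$. Conversely, if a witness of either kind is negative on $\rho$ and $\zeta>0$, then
(C) makes it negative on $Q$ for small enough $\xi$. Hence every entangled state, including every
bound entangled one, is detected at every $\zeta>0$.

\subsection{Hidden measurements}\label{sec:def}

Our building block lets Alice have $\sigma_\beta$ measured on a qubit inside the device without
disclosing the bit $\beta$. In a \emph{hidden measurement}, she draws private data $z$ with
probability $\pi(z|\beta)$ and sends pulses and a message, in the joint state $\omega_{\beta,z}$.
From the answer $a$, she computes a sign $o=f(\beta,z,a)$. Put
$\omega_\beta=\sum_z\pi(z|\beta)\omega_{\beta,z}$.

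The \emph{leakage} is at most $\delta$ if $\frac12\|\omega_0-\omega_1\|_1\le\delta$ for every
$\lambda$ and every source obeying the promise. This is the basis dependence familiar from key
distribution~\cite{KP,GLLP}. The \emph{error} is at most $p$ if there is a fixed measurement on the
inputs and one data qubit such that, for every working source and every data state $\varrho$,
\begin{equation}
\E[o]=(1-2p_\beta)\tr(\sigma_\beta\varrho),\qquad 0\le p_\beta\le p,
\label{eq:err}
\end{equation}
with $p_\beta$ independent of $\varrho$. Since $o$ is binary, Eq.~\eqref{eq:err} describes an ideal
measurement followed by an independent flip. Different hidden measurements always use fresh pulses
and fresh private data.

The basic example uses the four states
\begin{equation}
\ket{\psi_s}=(\ket0+i^s\ket1)/\sqrt2,\qquad s\in\Z_4=\{0,1,2,3\}.
\label{eq:four}
\end{equation}
Alice chooses $s\in\{\beta,\beta+2\}$ uniformly. The device measures the commuting observables
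$X\otimes X$ and $Y\otimes Y$ on the pulse and the data qubit, with results $m_0$ and $m_1$. Alice
sets
\begin{equation}
o=(-1)^{\lfloor s/2\rfloor}m_{s\bmod 2}.
\label{eq:bell}
\end{equation}
For a qubit pulse $\tau_s$, the flip probability given $s$ is $\tr(\tau_s\psi_{s+2})$.

\section{Entanglement detection via hidden measurements}\label{sec:hidden}

In this section, we assume that a hidden measurement with leakage $\delta<1/7$ and error $p<1/84$
is available, and deduce universality.

\subsection{Suppressing leakage and error}

On the repetition code $\ket0\mapsto\ket{0\cdots0}$, $\ket1\mapsto\ket{1\cdots1}$, the identity
$\sigma_\beta=i^\beta\ket1\bra0+\text{h.c.}$ shows that
\begin{equation}
\textstyle\bigotimes_j\sigma_{\beta_j}\ \text{ acts as }\
(-1)^{\lfloor t/2\rfloor}\sigma_{t\bmod2},\qquad t=\sum_j\beta_j .
\label{eq:rep}
\end{equation}

\emph{Pairing.} Alice runs two hidden measurements, with a uniform bit $\beta_1$ and with
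$\beta_2=\beta\oplus\beta_1$, and outputs $(-1)^{\beta_1\beta_2}o_1o_2$. The device encodes its qubit
in the two-qubit repetition code. By Eq.~\eqref{eq:rep}, the error is at most $2p$. The two average
input states differ by $\frac12(\omega_0-\omega_1)\otimes(\omega_0'-\omega_1')$, so the leakage is
at most $\delta^2$.

\emph{Encoding.} Alice runs seven hidden measurements with the same $\beta$, so the leakage is at
most $7\delta$. The device encodes its qubit in the Steane code~\cite{Steane}. In either basis, the
ideal outcomes form a word of the $[7,4,3]$ Hamming code, and $\sigma_\beta^{\otimes7}$ acts as
$(-1)^\beta\sigma_\beta$. Alice corrects one flip and outputs $(-1)^\beta$ times the product of the
signs. The error is at most $21p^2$.

Pairing followed by encoding maps $(\delta,p)$ to $(7\delta^2,84p^2)$. After $r$ iterations, we have
used $14^r$ copies of the original hidden measurement, and the leakage and error are at most
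\begin{equation}
\delta_r=(7\delta)^{2^r}/7,\qquad p_r=(84p)^{2^r}/84 .
\label{eq:levels}
\end{equation}

\subsection{Two algebraic facts}

Small leakage does not imply that Alice's signs behave like those of Pauli observables. One more
pairing enforces this. The underlying fact is an operator form of Uffink's quadratic
inequality~\cite{Uffink}, related to Ando's theorem~\cite{Ando}.

Let $X_j,Y_j$ be arbitrary Hermitian contractions on a space $R_j$, $j=1,2$. We claim that there is a
unital completely positive map $\Gamma$ from qubit operators to operators on $R_1\otimes R_2$ with
\begin{equation}
\Gamma(X)=\tfrac12(X_1X_2-Y_1Y_2),\qquad \Gamma(Y)=\tfrac12(X_1Y_2+Y_1X_2).
\label{eq:gamma}
\end{equation}
Put $T_j=(X_j+iY_j)/2$, so that $T_jT_j^\dagger+T_j^\dagger T_j=(X_j^2+Y_j^2)/2\le I$, and put
$B=(T_1T_1^\dagger+T_2T_2^\dagger)/2$. Define $\Gamma$ by its Choi matrix,
\[
\begin{pmatrix}B&T_1T_2\\T_1^\dagger T_2^\dagger&I-B\end{pmatrix}
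\ge\frac12\begin{pmatrix}T_1\\T_2^\dagger\end{pmatrix}
\begin{pmatrix}T_1\\T_2^\dagger\end{pmatrix}^{\!\dagger}
+\frac12\begin{pmatrix}T_2\\T_1^\dagger\end{pmatrix}
\begin{pmatrix}T_2\\T_1^\dagger\end{pmatrix}^{\!\dagger}\ge0 .
\]
The map is unital, and $\Gamma(\ket0\bra1)=T_1T_2$ gives Eq.~\eqref{eq:gamma}.

The second fact is that $X$ and $Y$ suffice for a reconstruction of the state that respects
positivity. Let $d\ge2$ be a power of two. We construct an integer $L$, a positive linear map
$\mathcal R$ from $d\times d$ matrices to the span of $\{I,X,Y\}^{\otimes L}$, and an isometry $V$
such that
\begin{equation}
V^\dagger\mathcal R(A)V=A\qquad\text{for all }A.
\label{eq:R}
\end{equation}

Take one qubit for each unordered anticommuting pair of Pauli strings on $\C^d$. On this qubit,
assign $X$ to one member of the pair and $Y$ to the other. Let $\hat P$ be the product of all the
operators assigned to $P$, with $\hat I=I$. The $\hat P$ commute and anticommute exactly as the $P$
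do, and distinct commuting ones have disjoint supports.

The operators $\hat P\otimes P^T$ with $P\ne I$ commute. No product of a nonempty subset of them is
proportional to the identity, because on a qubit belonging to one of its members it acts as $X$,
$Y$, or $\pm XY$. They therefore have a common $+1$ eigenvector, which we write as
$\sum_jV\ket j\otimes\ket j$. This means that $\hat PV=VP$. It follows that $V^\dagger V$ commutes
with every $P$, so $V$ can be normalized to an isometry.

For distinct commuting $P,P'\ne I$ with $PP'=\pm P''$, define $K=\pm\hat P\hat P'\hat P''$, with the
same sign. Each $K$ is, up to sign, a string of $I,X,Y$. Since $\pm PP'P''=I$, it commutes with all
the hatted strings and satisfies $KV=V$. For $A=\sum_Pa_PP$, set
\[
J(A)=\sum_Pa_P\hat P,\qquad \mathcal R(A)=J(A)+d\,\tr(A)\sum_K\frac{I-K}2 .
\]
Equation~\eqref{eq:R} is immediate. To check positivity, let $A\ge0$, and consider the joint
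eigenspaces of the $K$, which $\mathcal R(A)$ preserves. Where all $K=1$, the $\hat P$ have the same
anticommutators as the $P$, so $J(A)=J(\sqrt A)^2\ge0$. On every other eigenspace, the second term is
at least $d\tr A$, whereas $\|J(A)\|\le\sum_P|a_P|\le d\tr A$. Hence $\mathcal R(A)\ge0$.

\subsection{Construction of the witness}

It suffices to take $d$ a power of two, since compressing $Q$ to local subspaces preserves (S) and
(C). Write $\mathcal R(A)=\sum_{G\in\mathcal G}\tr(C_GA)\,G$, where $\mathcal G$ is a set of strings
of $I,X,Y$ and the $C_G$ are Hermitian.

Alice draws $G\in\mathcal G$ uniformly. For each of the $L$ positions, she runs a pairing of two
level-$r$ hidden measurements, with $\beta=1$ where $G$ has $Y$ and $\beta=0$ elsewhere. Let $g$ be
the product of the resulting signs over the positions where $G$ is not $I$. She records the matrix
$S_A=|\mathcal G|\,g\,C_G$, or $S_A=0$ if $a=\emptyset$. Bob independently does the same. Let $c_d$
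be an upper bound on $\|S_A\otimes S_B\|_1$ depending only on $d$, and define
\begin{equation}
Q=\E[S_A\otimes S_B]+\kappa I,\qquad \kappa=8Lc_d\sqrt{2\delta_r}.
\label{eq:Q}
\end{equation}

To prove (S), we may fix $\lambda$, by convexity. Consider one of the $4L$ level-$r$ hidden
measurements. By Uhlmann's theorem and the Fuchs--van de Graaf inequality, $\omega_0$ and $\omega_1$
have purifications $\Xi_0$ and $\Xi_1$, on a common reference system, with overlap at least
$1-\delta_r$. Their trace distance is then at most $\sqrt{2\delta_r}$. The ensemble
$\{\pi(z|\beta),\omega_{\beta,z}\}$ is obtained from $\Xi_\beta$ by some measurement
$\{E_{z|\beta}\}$ on the reference. Now replace $\Xi_1$ by $\Xi_0$ everywhere, keeping these
measurements. The distribution of the data moves by at most $4L\sqrt{2\delta_r}$ in total variation,
so $\E[S_A\otimes S_B]$ moves by at most $\kappa$ in trace norm.

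In the modified experiment, the devices may act before Alice and Bob make any choice. Their outcome
$(a,b)$ leaves the reference systems in an unnormalized state $\Sigma_{ab}$ that is separable between
Alice and Bob. Given $a\ne\emptyset$, the mean sign of a hidden measurement is represented by the
Hermitian contraction $\sum_zf(\beta,z,a)E_{z|\beta}$ on its own reference. The mean sign of a pairing
is therefore represented by the operators in Eq.~\eqref{eq:gamma}. If $\Gamma_a$ is the tensor
product of the corresponding $L$ maps, then the mean of $g$ is represented by $\Gamma_a(G)$. Thus, in
the modified experiment,
\[
\E[S_A\otimes S_B]=\sum_{a,b\ne\emptyset}(\mathcal S_a\otimes\mathcal S'_b)(\Sigma_{ab}),
\qquad \mathcal S_a(\Sigma)=\sum_G\tr[\Sigma\,\Gamma_a(G)]\,C_G ,
\]
with $\mathcal S'_b$ defined likewise for Bob. These maps are positive, because
$\tr[A\,\mathcal S_a(\Sigma)]=\tr[\Sigma\,\Gamma_a(\mathcal R(A))]\ge0$ for $A,\Sigma\ge0$. The sum is
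therefore separable. Finally, $\kappa I+\Delta$ is separable for every Hermitian $\Delta$ with
$\|\Delta\|_2\le\kappa$~\cite{GB}, and $\|\Delta\|_2\le\|\Delta\|_1$. So $Q$ is separable in the
original experiment.

To prove (C), let each device apply $V$ to its part of $\rho$ and use the $L$ qubits as data qubits.
If no sign is flipped, Eq.~\eqref{eq:R} gives $\E[S_A\otimes S_B]=\zeta\rho$. A flip occurs with
probability at most $4Lp_r$, so
\[
\|Q-\zeta\rho\|_1\le 8Lc_d\,p_r+d^2\kappa .
\]
By Eq.~\eqref{eq:levels}, this is below $\xi$ for some $2^r=O(\log(1/\xi))$. Since $\log14<4$, we
have proved the following.

\begin{theorem}\label{thm:basic}
Any set of inputs that provides a hidden measurement with leakage $\delta<1/7$ and error $p<1/84$ is
universal. For fixed $d$, a round uses the hidden measurement $O(\log^4(1/\xi))$ times.
\end{theorem}

For $\epsilon$-imprecise sources of the states~\eqref{eq:four}, each $\tau_s$ is within trace distance
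$\sqrt\epsilon$ of $\Lambda(\psi_s)$. The example of Sec.~\ref{sec:def} then has leakage at most
$2\sqrt\epsilon$. If every pulse arrives with fidelity at least $1-\epsilon$, its error is at most
$\epsilon$, once the device replaces anything outside the qubit space by a fixed qubit state.

\begin{corollary}
For $\epsilon<1/196$, the four qubit states~\eqref{eq:four} are universal under the
promise~\eqref{eq:promise}, for all working sources that deliver each state with fidelity at least
$1-\epsilon$.
\end{corollary}

\section{Effects of lost quantum inputs}\label{sec:loss}

Losses are dangerous because a device can keep only those pulses whose settings have leaked. We
now find how much loss is tolerable for a source with four settings $s\in\Z_4$. The only promise is
that, for uniform $s$, a pulse $E$ carries Holevo information at most $\chi$ about the basis
$x=s\bmod2$, that is, $H(x|E)\ge1-\chi$. The states are otherwise arbitrary.

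A class of working sources has \emph{yield} $\eta$ and \emph{error} $q$ if a fixed filter extracts a
qubit from a pulse with probability at least $\eta$, and the joint probability that it succeeds and
the qubit is found in $\psi_{s+2}$ is at most $q$. Both probabilities are averaged over $s$. Assume
that $\eta>\chi$, and put
\[
\gamma=(\eta-\chi)/4,\qquad m=\lceil(1-\eta+2\gamma)n\rceil,\qquad n\ge2/\gamma ,
\]
so that $m+1\le(1-\chi-\gamma)n$.

We use coset coding, as for a wiretap channel~\cite{Wyner}. Alice sends $n$ pulses with independent
uniform settings, whose bases form a vector $x\in\mathbb F_2^n$. She draws a uniform binary
$m\times n$ matrix $\mathsf H$ and a uniform row vector $h$, and sends the message
\[
\mathsf H,\quad h,\quad \mathsf Hx,\quad w=hx\oplus\beta .
\]

To bound the leakage, we use two known facts about the sandwiched conditional R\'enyi entropy
$H_\nu$, which is additive on product states. First, for $1<\nu\le2$, two-universal hashing of $x$ to
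$m+1$ bits gives a string that is uniform and independent of the side information $E^n$ and of the
hash function, up to trace norm $2\cdot2^{(\nu-1)[m+1-H_\nu(x|E^n)]/\nu}$~\cite{Dupuis}. Second, for
a bit $x_j$ and $1<\nu<1+1/\log5$, one has
$H_\nu(x_j|E_j)\ge H(x_j|E_j)-(\nu-1)\log^25$~\cite{DFR}. With $\nu=1+\gamma/12$, we get
$H_\nu(x|E^n)\ge(1-\chi-\gamma/2)n$. Applying the first fact to the hash $(\mathsf Hx,hx)$ shows that
the leakage satisfies
\begin{equation}
\delta\le2\cdot2^{-\gamma^2n/26}.
\label{eq:lossleak}
\end{equation}

The intended device filters all the pulses and looks for a row vector $y$ such that
$c=h\oplus y\mathsf H$ vanishes on the failed ones. Such a $y$ exists if the corresponding columns of
$\mathsf H$ are linearly independent. By Hoeffding's inequality, at most $(1-\eta+\gamma)n$ pulses
fail, except with probability $e^{-2\gamma^2n}$. Their columns are then independent, except with
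probability $2^{-\gamma n}$.

The device computes $t_0=w\oplus y\mathsf Hx$. The integer $t=t_0+\sum_{j:c_j=1}x_j$ then has parity
$\beta$. It encodes the data qubit in a repetition code, with one qubit for each $j$ with $c_j=1$ and
one more. It measures $\sigma_{t_0}$ on the extra qubit, with result $o_0$, and measures each of the
others jointly with its pulse, as in Sec.~\ref{sec:def}. It reports $y$ and all the results. Alice
computes the signs $o_j$ from Eq.~\eqref{eq:bell} and outputs
\[
o=(-1)^{\lfloor t/2\rfloor}\,o_0\prod_{j:c_j=1}o_j .
\]
If no suitable $y$ exists, the device reports $y=0$ and random results. Conditioned on the settings,
the message, and the outcomes of the filters, all flips are independent of the data. Hence
Eq.~\eqref{eq:rep} gives Eq.~\eqref{eq:err}, with
\begin{equation}
p\le nq+e^{-2\gamma^2n}+2^{-\gamma n}.
\label{eq:losserr}
\end{equation}
Choose $n$ so that Eq.~\eqref{eq:lossleak} is below $1/7$ and the last two terms of
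Eq.~\eqref{eq:losserr} sum to at most $1/200$, and put $q_0=1/(200n)$. Theorem~\ref{thm:basic} then
gives the following result.

\begin{theorem}\label{thm:loss}
For $0\le\chi<\eta\le1$, there is a $q_0(\eta,\chi)>0$ such that four inputs are universal under the
sole promise that each pulse carries Holevo information at most $\chi$ about its basis, for working
sources of yield $\eta$ and error $q_0$.
\end{theorem}

\section{Consequences of arbitrary noise in the quantum inputs}\label{sec:noise}

Two obstacles remain. Coherent errors of infidelity $\epsilon$ can cause leakage of order
$\sqrt\epsilon$, and Theorem~\ref{thm:loss} needs the surviving qubits to be almost noiseless. Both
are removed by using the target states
\begin{equation}
\ket{\phi_\theta}=\frac1{\sqrt D}\sum_{j=1}^Di^{\theta_j}\ket j,\qquad\theta\in\Z_4^D,
\label{eq:phase}
\end{equation}
to imitate a four-setting source. Long trains of random phases are also used to limit leakage in
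round-robin key distribution~\cite{RRDPS}.

Fix an integer $M$. Given $s\in\Z_4$, Alice draws, independently and uniformly, labels
$b_j\in\{1,\dots,M\}$, $l_j\in\{0,1\}$, and $\alpha_j\in\Z_4$ for each $j$, and phases
$\mu_1,\dots,\mu_M\in\Z_4$. She gives the source the setting
\begin{equation}
\theta_j=\alpha_j+\mu_{b_j}+s\,l_j \pmod 4.
\label{eq:theta}
\end{equation}
She sends $(\alpha,b,l)$ to the device and keeps $\mu$ secret. The pulse and this message together
form one pulse of the imitated source. Because of $\alpha$, the setting $\theta$ is uniform and
independent of $(b,l,\mu,s)$.

\subsection{When coherent errors leak no more than their infidelity}

Assume Eq.~\eqref{eq:promise}, and let $V_\Lambda$ be a Stinespring isometry of $\Lambda$ with a large
enough environment. By Uhlmann's theorem, the $\tau_\theta$ have purifications $\ket{\Psi_\theta}$ with
$\bra{\Psi_\theta}V_\Lambda\ket{\phi_\theta}\ge\sqrt{1-\epsilon}$. Giving these to the device can only
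increase the leakage. Expand
\[
\ket{\Psi_\theta}=\sum_{k\in\Z_4^D}i^{k\cdot\theta}\ket{e_k},\qquad\sum_k\|e_k\|^2=1 .
\]
Call a vector over $\Z_4$ \emph{elementary} if one entry is $1$ and the rest are $0$. The function
$\theta\mapsto V_\Lambda\ket{\phi_\theta}$ has unit mean-square norm and contains only elementary
frequencies. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\sum_{k\text{ not elementary}}\|e_k\|^2\le\epsilon .
\label{eq:weight}
\end{equation}

Define $\bar k\in\Z_4^M$ by $\bar k_a=\sum_{j:b_j=a}k_j$. We claim that
\begin{equation}
\Pr_b[\bar k\text{ is elementary}]\le3/M\qquad\text{if $k$ is not elementary}.
\label{eq:block}
\end{equation}
If $k$ has at most one nonzero entry, the probability is zero. Otherwise, choose $j\ne j'$ with
$k_j,k_{j'}\ne0$, and let $v$ be the contribution to $\bar k$ of all the indices other than $j$. With
the other labels fixed, different values of $b_{j'}$ give different $v$, so $\Pr[v=0]\le1/M$. If
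$v\ne0$, then $\bar k$ can be elementary only if $v$ has at most two nonzero entries and $b_j$ is the
position of one of them. Since $b_j$ is independent of $v$, this has probability at most $2/M$, which
proves the claim.

For fixed $b$, split the Fourier sum as $\Psi=\Psi_1+\Psi_2+\Psi_3$. The first part contains the
elementary $k$, the second the other $k$ for which $\bar k$ is elementary, and the third the rest.
Parseval's identity and Eqs.~\eqref{eq:weight} and~\eqref{eq:block} give
\[
\E\|\Psi_1\|^2\le1,\qquad \E\|\Psi_2\|^2\le3\epsilon/M,\qquad
\E\|\Psi_2\|^2+\E\|\Psi_3\|^2\le\epsilon .
\]
The trace distance between the average states of the two bases, message included, is
\[
\delta_*=\E_{\alpha,b,l}\big\|\E_{s,\mu}(-1)^s\ket{\Psi_\theta}\bra{\Psi_\theta}\big\|_1 .
\]
The term with frequency $k$ depends on $\mu$ through the factor $i^{\bar k\cdot\mu}$. Averaging over
$\mu$ thus removes all cross terms between $\Psi_3$ and $\Psi_1+\Psi_2$. The operator
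$\ket{\Psi_1}\bra{\Psi_1}$ is a linear combination of $1$, $i^s$, and $i^{-s}$, with coefficients
independent of $s$, so its average against $(-1)^s$ vanishes. What remains gives
\[
\delta_*\le\E\big(\|\Psi_2\|^2+\|\Psi_3\|^2+2\|\Psi_1\|\|\Psi_2\|\big)
\le\epsilon+2\sqrt{3\epsilon/M}.
\]
The Holevo information, in bits, of two equiprobable states is at most their trace
distance~\cite{Audenaert}. For every $D$, the imitated source therefore obeys the promise of
Sec.~\ref{sec:loss} with
\begin{equation}
\chi=\epsilon+2\sqrt{3\epsilon/M}.
\label{eq:chi}
\end{equation}

\subsection{When noise can be turned into loss}

Now let the source deliver fidelity at least $F$. Let $\ket{u_{a,t}}$ be the normalized uniform
superposition of the $\ket j$ with $(b_j,l_j)=(a,t)$, or zero if there is no such $j$. The device
projects onto $\C^D$, undoes the phases $\alpha$, and applies the filter with Kraus operators
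$\ket0\bra{u_{a,0}}+\ket1\bra{u_{a,1}}$, $a=1,\dots,M$. This needs no knowledge of the noise.

Put $U_\theta=\mathrm{diag}(i^{\theta_j})$, and restrict $\tau_\theta$ to $\C^D$. By
Eq.~\eqref{eq:theta}, the probabilities that the filter succeeds and the qubit is found in $\psi_s$
or $\psi_{s+2}$ are, respectively,
\[
P_\pm=\tr\big[\E(U_\theta^\dagger\tau_\theta U_\theta)\,\E(\Pi_\pm)\big],\qquad
\Pi_\pm=\frac12\sum_a\big(\ket{u_{a,0}}\pm\ket{u_{a,1}}\big)\big(\bra{u_{a,0}}\pm\bra{u_{a,1}}\big).
\]
The averages factorize because $\theta$ is independent of $(b,l)$.

To evaluate $\E(\Pi_\pm)$, replace $\ket{u_{a,t}}$ by
$\ket{\tilde u_{a,t}}=\sqrt{2M/D}\sum_{j:(b_j,l_j)=(a,t)}\ket j$. The number $N$ of terms in this sum
is binomial with mean $D/(2M)$, so $\E\|u_{a,t}-\tilde u_{a,t}\|^2\le\E(1-2MN/D)^2\le2M/D$. The
replacement thus changes $\E(\Pi_\pm)$ by at most $4M\sqrt{2M/D}$ in operator norm. After it, the
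diagonal entries of both averages are $M/D$, and the off-diagonal entries are $1/D$ for $\Pi_+$ and
$0$ for $\Pi_-$. The two averages are then $\phi_0+(M-1)I/D$ and $MI/D$. Since
$U_\theta\ket{\phi_0}=\ket{\phi_\theta}$, we obtain
\begin{equation}
P_+\ge F-4M\sqrt{2M/D},\qquad P_-\le M/D+4M\sqrt{2M/D}.
\label{eq:filter}
\end{equation}

Suppose that $F>\epsilon$, and put $\chi_0=(2\epsilon+F)/3$ and $\eta_0=(\epsilon+2F)/3$. First
choose $M$ so that Eq.~\eqref{eq:chi} is at most $\chi_0$. Then choose $D$ so that
Eq.~\eqref{eq:filter} gives $P_+\ge\eta_0$ and $P_-\le q_0(\eta_0,\chi_0)$. Neither choice involves
$d$ or $\xi$. Applying Theorem~\ref{thm:loss}, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $0\le\epsilon<F\le1$. There is a dimension $D$, depending only on $\epsilon$ and $F$, for which
the states~\eqref{eq:phase} are universal under the promise that the sources are
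$\epsilon$-imprecise, for all working sources of delivered fidelity at least $F$. For fixed $d$, a
round uses $O(\log^4(1/\xi))$ pulses.
\end{theorem}

A source of infidelity at most $\epsilon$, followed by transmission with probability $\eta$, delivers
fidelity at least $\eta(1-\epsilon)$. This gives the following corollary.

\begin{corollary}\label{cor:main}
If $\eta(1-\epsilon)>\epsilon$, every entangled state is detected measurement-device-independently
with arbitrary inputs of infidelity at most $\epsilon$ and transmission $\eta$, at any probability
$\zeta>0$ of recording a round. Any linear witness, or any nonlinear witness~\eqref{eq:new}, that
detects the state may be used, and it is nonnegative in every separable model with
$\epsilon$-imprecise sources.
\end{corollary}

\noindent\textbf{Remark:} A constant fidelity at large $D$ need not demand finer phase control. If the
states~\eqref{eq:phase} describe one photon in $D$ time bins, and every phase is wrong by at most
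$\vartheta<\pi/2$, the fidelity is at least $\cos^2\vartheta$ for all $D$. Without loss, any
$\vartheta<\pi/4$ is therefore tolerated, however the errors depend on $\theta$.

\section{Optimality and comparison with single-input witnesses}\label{sec:opt}

We finally show that the thresholds cannot be improved, and that one input per party is never
enough when $\epsilon>0$. Let $\rho_v$ be the two-qubit singlet mixed with white noise, with
visibility $v$. It is entangled exactly when $v>1/3$.

\medskip
\noindent\textbf{Proposition.} \emph{Let $\epsilon>0$, and consider any target states, any experiment
of the form of Sec.~\ref{sec:pre}, and any local measurements.}

\emph{(a) Suppose that each pulse arrives intact with probability $F\le\epsilon$ and is otherwise
lost. Then the statistics of every shared state are reproduced by a separable model with
$\epsilon$-imprecise sources. For $\rho_v$ with $v\le5/12$, the devices need not communicate.}

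\emph{(b) Suppose that the pulses are perfect and that Alice uses $n$ of them in a round. Then the
statistics of $\rho_v$ with $v\le1/3+\epsilon^n/12$ are reproduced by a separable model with
$\epsilon$-imprecise sources and no communication.}

\medskip
\noindent\textbf{Proof:} We recall Barrett's model~\cite{Barrett}. Let $\vec\lambda$ be uniform on the
unit sphere, and give Bob's device the qubit with Bloch vector $-\vec\lambda$. Refine Alice's qubit
measurement into effects $w_a(I+\vec n_a\cdot\vec\sigma)/2$ with unit $\vec n_a$, so that
$\sum_aw_a=2$ and $\sum_aw_a\vec n_a=0$. Put $t_a=w_a(1+\vec n_a\cdot\vec\lambda)/2$ if
$\vec n_a\cdot\vec\lambda>0$, and $t_a=0$ otherwise. Her device outputs $a$ with probability
$P_a=t_a+\frac{w_a}2(1-\sum_{a'}t_{a'})$. Integration gives $\E P_a=w_a/2$ and
$\E(P_a\vec\lambda)=5w_a\vec n_a/24$, which are the conditional states of $\rho_{5/12}$. This strategy
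requires her device to know the measurement. If it instead applies the measurement to a qubit with
Bloch vector $\vec\lambda$, it reproduces $\rho_{1/3}$. Lower visibilities follow by mixing with white
noise.

Now let the sources emit
\begin{equation}
\tau_s=(1-\epsilon)\,\phi_s\oplus\epsilon\ket s\bra s ,
\label{eq:attack}
\end{equation}
with orthonormal flags $\ket s$. These sources are $\epsilon$-imprecise.

For (a), each device keeps a revealed setting with probability $F/\epsilon$ and treats all other
pulses as lost. It now has a classical description of a correctly distributed input, and so knows the
measurement that this input would induce on its part of the shared state. With communication, the
devices can sample the quantum statistics of any state. Without it, they use Barrett's model.

For (b), Alice's device learns all $n$ settings with probability $\epsilon^n$, independently of their
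values, and then uses Barrett's response. Otherwise, it prepares the revealed inputs afresh and
performs the intended measurement with the qubit of Bloch vector $\vec\lambda$. Bob's source is
perfect, and his device always performs the intended measurement. The resulting visibility is
$(1-\epsilon^n)/3+5\epsilon^n/12$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Remark:} By (a), conditions (S) and (C) are incompatible for small $\xi$ when
$F\le\epsilon$, so Theorem~\ref{thm:main} is sharp. So is Corollary~\ref{cor:main}, because a source
of infidelity $\epsilon$ may emit the vacuum with probability $\epsilon$. For the
states~\eqref{eq:four}, the source~\eqref{eq:attack} carries exactly $\epsilon$ bits about the basis,
so the condition $\eta>\chi$ in Theorem~\ref{thm:loss} is sharp as well. By (b), any test with one
input per party that is valid for all $\epsilon$-imprecise sources misses the entangled states with
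$1/3<v\le1/3+\epsilon/12$. This applies to every possible correction of the witnesses in
Refs.~\cite{Branciard,SSS1,SSS2,GuoLi}. Moreover, detecting $\rho_{1/3+\xi}$ requires
$n>\log(1/(12\xi))/\log(1/\epsilon)$ pulses.

\section{Conclusion}\label{sec:con}

Measurement-device-independent witnesses were known to remain valid under local uniform noise, and to
survive input-dependent noise at the price of missing weakly entangled states. We have shown that
this price can be avoided exactly when the delivered fidelity of the inputs exceeds their promised
infidelity. In that regime, a fixed source turns the data into a matrix that is separable in every
separable model, and is arbitrarily close to a multiple of the shared state when the devices work as
intended. Linear and nonlinear witnesses can then be applied without modification, and they have the
same threshold.

The validity of the test rests on private classical randomness, on the promise about single pulses,
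and on the independence of the pulses given $\lambda$. The guarantee of detection assumes, in
addition, that the intended measurements are performed ideally on the pulses that arrive, apart from
the loss of whole rounds. We have not optimized the dimension $D$ or the number of pulses, and both
are large in our construction. The exact fidelity threshold for qubit pulses, and the optimal power
of $\log(1/\xi)$, remain open.

\end{document}
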